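\documentclass[letterpaper,12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,square,sort]{natbib}
\usepackage{algorithm,algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pen}{\operatorname{pen}}

\begin{document}

\title{Efficient Panel Estimators\\ under Unknown Two-Way Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent We determine how accurately the untreated outcome of a single treated unit can be predicted from a panel, and we give an estimator that reaches this limit. Outcomes are a low-rank matrix plus Gaussian errors with separable covariance. The factors may have any strength. The covariance across units is unknown and may be dense, with many large eigenvalues. Over time the errors follow an autoregression of order $p$ whose coefficients and variances may change arbitrarily in every period. The best possible predictor combines $(i)$ unit weights, $(ii)$ time weights and $(iii)$ a regression adjustment, as the triply robust panel estimator does, but all three depend on unknown parameters. We show that an estimator based on convex programs matches its mean squared error. With $N$ units and $T\le N$ periods, the relative excess risk is of order $\sqrt{(p+\kappa^2)/T}$ up to logarithms, where $\kappa$ measures the size of the unit weights. No estimator does better. In particular, not knowing the dependence across units raises the cost of learning time weights from $p/N$ to $\sqrt{p/T}$, however many control units there are. The estimator also gives prediction intervals of asymptotically minimal length, without stationarity, mixing or exchangeability.

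\medskip
\noindent\textbf{Keywords:} Causal Inference, Panel Data, Synthetic Controls, Efficiency Bounds, Factor Models, Minimax Rates

\section{Introduction}

Much recent work on causal panel data is about how to weight the untreated observations. Synthetic Control (SC) weights units \citep{adh}. Synthetic Difference-in-Differences (SDID) also weights periods \citep{sdid}. Matrix Completion (MC) fits a low-rank model instead \citep{mc}. Athey, Imbens, Qu and Viviano \citep{trop} combine all three devices in the Triply RObust Panel (TROP) estimator, which has the smallest root mean squared error in twenty of their twenty-one simulation designs. They prove that, for given weights, its bias is bounded by a product of three errors. This leaves three questions open.

The first is how accurate any estimator can be. With one treated unit and period the idiosyncratic shock does not average out, and weights matter because they help to predict it. In the simulations of \citep{trop} the squared bias of TROP is often much smaller than its variance, and the authors name optimal time weights as a topic for further research. A bias bound does not speak to this.

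The second question is whether the best weights can be learned. Unit weights come from a regression that treats periods as observations. Time weights come from a regression that treats units as observations. If the errors contain stochastic trends, the first regression is spurious. If they are strongly correlated across units, the second has effectively only a few observations. Either could be repaired by generalized least squares if the other covariance were known, but there is only one data matrix from which to learn both.

The third question is inference. Placebo tests compare the treated cell with other units or with other periods. Neither comparison is valid when units and periods are both heterogeneous.

We answer these questions in a model that contains the simulation designs of \citep{trop}, and that also allows strong cross-sectional dependence, unit roots, explosive episodes and breaks. The benchmark is an oracle who knows every parameter. Its prediction has exactly the TROP form. Theorem \ref{thm:upper} shows that a feasible estimator has mean squared error $1+o(1)$ times that of the oracle. It is therefore asymptotically at least as accurate as every other estimator, including TROP under any tuning. Theorem \ref{thm:lower} shows that for $T\le N$ the rate of convergence is minimax optimal up to logarithms. Theorem \ref{thm:inference} gives valid intervals of oracle length.

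The key step breaks the circularity between the two regressions. Project a cross-section off the span of $k$ earlier cross-sections. Under a weak condition on the middle of the spectrum, and for most $k$, what remains behaves like a large sample of nearly independent units. These units reveal the serial dependence of the recent periods. Once it is removed, the periods reveal the unit weights.

Our analysis builds on four strands of work. (i) The oracle is the best linear predictor of \citep{goldberger}. Gon\c{c}alves and Ng \citep{gn} bring this idea to counterfactual imputation, with stationary mixing errors and a consistent first-stage estimator. Fan, Masini and Medeiros \citep{fmm} predict the idiosyncratic shock from other units, with strong factors and weak serial dependence. (ii) The theory of SDID \citep{sdid} takes the error vectors of different units to be independent, with a covariance of bounded eigenvalues. Liu and Xu \citep{hsc} allow idiosyncratic stochastic trends and decompose the resulting prediction error. Chen \citep{chen} bounds the regret of SC against fixed unit weights without any model, on average over treatment dates. (iii) Conformal inference relies on stationarity over time \citep{cwz} or on exchangeable units \citep{lx}. (iv) In the matrix normal model, estimation from one matrix has been studied under sparsity and eigenvalue bounds \citep{zhou}. The guarantees of \citep{franks} need no such bounds, but they need repeated matrices. To our knowledge, no earlier result attains the oracle risk when both forms of dependence are strong and unknown, and the $\sqrt{p/T}$ lower bound is new.

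We also borrow several tools. Our penalty combines lava \citep{lava} with the square-root lasso \citep{sqrt}; see \citep{cevid} for the use of lava against latent confounding. It is known that balancing lagged outcomes performs an implicit regression on them \citep{adh,ascm,shen}. The projection step is related to the use of proxies in \citep{pesaran} and to randomized range finding \citep{hmt}. We use Gordon's inequality with a split covariance as in \citep{koehler}.

Section \ref{sec:setup} describes the model, the efficiency bound and the estimator. Section \ref{sec:formal} states the results. Section \ref{sec:ext} covers several treated units and periods and more general dynamics. Section \ref{sec:conc} concludes, and Section \ref{sec:proofs} contains the proofs.

\section{An Efficient Panel Estimator}\label{sec:setup}

\subsection{Set Up and Estimand}

There are $N$ units and $T$ periods. Only unit $N$ is treated, and only in period $T$. The estimand is $\tau=Y_{NT}(1)-Y_{NT}(0)$. An estimator is $\hat\tau=Y_{NT}(1)-\hat Y$, where $\hat Y$ is a function of the untreated observations. Below, $Y_t\in\R^N$ is the vector of untreated potential outcomes in period $t$. A sub- or superscript $c$ selects the $N-1$ control units. We identify $v\in\R^{N-1}$ with $(v,0)\in\R^N$, write $e_i$ for the $i$th basis vector, and put $\|u\|_A^2=u^\top Au$. An unadorned norm is the Euclidean or the operator norm.

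\begin{ass}[Outcome model]\label{ass:model}
For $t=1,\dots,T$,
\[
Y_t=\Gamma\Lambda_t+\varepsilon_t,\qquad
\varepsilon_t=\sum_{j=1}^p\theta_{t,j}\varepsilon_{t-j}+\sigma_t\eta_t,\qquad
\eta_t\overset{\text{iid}}{\sim}\cN(0,\Sigma).
\]
Here $p\ge1$, $\Gamma\in\R^{N\times r}$, $\Lambda_t\in\R^r$, $\sigma_t>0$, $\Sigma$ is positive definite, and terms with $t-j\le0$ are absent.
\end{ass}

All parameters are unknown and are conditioned on, so the choice of treated unit and date may depend on them. Fixed effects are part of $\mathbf L=\Gamma\Lambda^\top$. Nothing restricts $\theta_{t,j}$ or $\sigma_t$. Equivalently, the errors have covariance $\Psi\otimes\Sigma$, where $\Psi^{-1}$ is any positive definite matrix of bandwidth $p$.

Regress the treated unit's innovation on those of the controls:
\[
\eta_{Nt}=\omega^{*\top}\eta^c_t+\xi_t .
\]
Rescaling $\Sigma$ and $\sigma_t$, we normalize $\operatorname{Var}(\xi_t)=1$. Then, for all $\omega\in\R^{N-1}$,
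\begin{equation}\label{eq:pyth}
\|e_N-\omega\|_\Sigma^2=1+\|\omega-\omega^*\|_\Sigma^2 .
\end{equation}
An oracle who knows the parameters predicts $Y_{NT}(0)$ by
\begin{equation}\label{eq:oracle}
Y^*=\mathbf L_{NT}+\sum_{j}\theta_{T,j}\varepsilon_{N,T-j}+\sum_{i<N}\omega_i^*\varepsilon_{iT}
-\sum_{i<N}\sum_j\omega_i^*\theta_{T,j}\varepsilon_{i,T-j},
\end{equation}
where $\varepsilon_{it}=Y_{it}-\mathbf L_{it}$. This is the TROP counterfactual with unit weights $\omega^*$, time weights $\theta_T$ and regression adjustment $\mathbf L$.

\begin{prop}[Efficiency bound]\label{prop:bound}
Under Assumption \ref{ass:model}, every estimator satisfies
\[
\hat\tau-\tau=\sigma_T(\xi_T-\Delta),\qquad \Delta:=(\hat Y-Y^*)/\sigma_T,
\]
where $\xi_T\sim\cN(0,1)$ is independent of the untreated observations. Hence $\E(\hat\tau-\tau)^2=\sigma_T^2(1+\E\Delta^2)\ge\sigma_T^2$.
\end{prop}

\begin{proof}
By \eqref{eq:oracle}, $Y_{NT}(0)-Y^*=\sigma_T\xi_T$. The untreated observations are functions of $\eta_1,\dots,\eta_{T-1}$ and $\eta_T^c$.
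\end{proof}

We call $\Delta^2$ the \emph{regret}. An estimator is efficient if its regret vanishes.

\subsection{The Estimator}

Fix integers $k$, $n$, $d$ and a penalty $\nu>0$. Let $\mathcal B=\{T-n,\dots,T-1\}$ be the last $n$ pre-treatment periods, and let $Y_{\mathcal B}$ be the $N\times n$ matrix of their outcomes. The estimator has three steps.

\paragraph{Projection.} Let $\Pi$ be the orthogonal projection in $\R^{N-1}$ onto the complement of the span of the $k+p$ control cross-sections just before $\mathcal B$. Measure the pre-treatment fit of a contrast $u\in\R^N$ by
\begin{equation}\label{eq:Q}
Q(u)=\frac1n\,u^\top Y_{\mathcal B}\big(Y_{\mathcal B}^{c\top}\Pi Y_{\mathcal B}^c\big)^{-1}Y_{\mathcal B}^\top u .
\end{equation}
The matrix in parentheses estimates the time covariance up to scale. Applying an invertible filter to the periods in $\mathcal B$ leaves $Q$ unchanged.

\paragraph{Scaling.} Let $S$ be the matrix of the quadratic form $Q$ on $\R^{N-1}$, with eigenvalues $\lambda_1(S)\ge\lambda_2(S)\ge\dots$. Put
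\[
\mu=\frac1d\sum_{j>d}\lambda_j(S),\qquad
\hat s_i^2=\min_{w\in\R^{N-1}}\big\{Q(e_i-w)+\mu\|w\|^2\big\},\quad i<N .
\]

\paragraph{Balancing.} Let $\mathcal R$ consist of the $p$ periods before $T$ and the $p$ periods before $\mathcal B$. Let $(\hat a,\hat w)$ solve the convex program
\begin{equation}\label{eq:program}
\begin{aligned}
\min_{a,w\in\R^{N-1}}\ &\big\{Q(e_N-a-w)+\mu\|w\|^2\big\}^{1/2}+\nu\sum_{i<N}\hat s_i|a_i|\\
\text{subject to }\ &Y_{Nt}=(a+w)^\top Y_t^c\quad\text{for all }t\in\mathcal R .
\end{aligned}
\end{equation}
The unit weights are $\hat\omega=\hat a+\hat w$, and the prediction is $\hat Y_k=\hat\omega^\top Y_T^c$.

Each part of \eqref{eq:oracle} has a counterpart here. The part $\hat a$ selects units whose shocks predict those of the treated unit. The dense part $\hat w$ balances the loadings and so replaces the regression adjustment. Exact balance on the last $p$ periods makes the prediction the same for \emph{all} time weights on those periods, including $\theta_T$, which therefore need not be estimated.

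\subsection{Choice of the Tuning Parameters}

The researcher supplies $p$, $d$ and an integer $\ell\ge1$, which bounds a logarithmic eigenvalue ratio in Assumption \ref{ass:spectrum} below. Set
\begin{equation}\label{eq:tuning}
K=\Big\lfloor\frac{\min(N,T)}4\Big\rfloor,\quad
m=\Big\lfloor\frac K{16\ell}\Big\rfloor,\quad
n=\Big\lfloor\frac{m^2}{K\log N}\Big\rfloor,\quad
\nu=\frac{\log N}{\sqrt n}.
\end{equation}
Some values of $k$ may be unsuitable for a given $\Sigma$, so Algorithm \ref{alg} takes a median over several. It also computes a standard error. For this, let $\Pi'$ be defined like $\Pi$, with $Y^c_{T-p},\dots,Y^c_{T-1}$ added to the span.

\begin{algorithm}[ht]
\caption{Efficient estimator with a single treated unit}\label{alg}
\begin{algorithmic}[1]
\Require Outcomes, integers $p,d,\ell$, and $K,m,n,\nu$ from \eqref{eq:tuning}
\For{$k=K+4mj-m$, \ $j=1,\dots,4\ell$}
\State Compute $\Pi$, $Q$, $\mu$, $\hat s_i$, and solve \eqref{eq:program} for $\hat\omega$
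\State Set $\hat Y_k=\hat\omega^\top Y_T^c$ and $\hat\sigma_k=Q(e_N-\hat\omega)^{1/2}\,\|\Pi'Y_T^c\|$
\EndFor
\State Return $\hat\tau=Y_{NT}(1)-\operatorname{median}_k\hat Y_k$ and $\hat\sigma=\operatorname{median}_k\hat\sigma_k$
\end{algorithmic}
\end{algorithm}

\section{Formal analysis}\label{sec:formal}

Throughout, $c$, $c_0$ and $C$ are positive absolute constants, and $a\lesssim b$ means $a\le Cb$. Let $\lambda_1\ge\dots\ge\lambda_{N-1}$ be the eigenvalues of $\Sigma_c=\operatorname{Var}(\eta_t^c)$, and let $h_j=\sum_{i>j}\lambda_i$.

\begin{ass}[Spectrum]\label{ass:spectrum}
$h_K\le e^\ell h_{2K}$.
\end{ass}

Since $h_K/h_{2K}\le1+\lambda_K/\lambda_{3K}$, this restricts only a ratio of two middle eigenvalues. The $K$ largest eigenvalues and all eigenvectors are free. Any $\Sigma_c$ whose condition number is polynomial in $N$ satisfies it with $\ell$ of order $\log N$.

Next define the filtered factors $F_t=(\Lambda_t-\sum_j\theta_{t,j}\Lambda_{t-j})/\sigma_t$, so that
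\begin{equation}\label{eq:rec}
Y_t=\sum_j\theta_{t,j}Y_{t-j}+\sigma_t(\Gamma F_t+\eta_t).
\end{equation}

\begin{ass}[Time balance]\label{ass:time}
There are weights $b_1$ on the $K$ periods before $\mathcal B$, and $b_2$ on $\mathcal B$, with $F_T=\sum_tb_{1t}F_t=\sum_tb_{2t}F_t$. Put $\varphi=n(\|b_1\|^2+\|b_2\|^2)$.
\end{ass}

The number $\varphi$ measures how unusual the treated period's factors are. For independent and identically distributed Gaussian $F_t$ it is $O_p(r)$. It does not change when the factors are rescaled, so it says nothing about their strength.

Finally we measure the size of the unit weights. Let $\gamma>0$ solve $\tr\Sigma_c(\Sigma_c+\gamma I)^{-1}=d/4$. For $u\in\R^N$ define
\[
V(u)=\min\big\{\|u-w\|_\Sigma^2+\gamma\|w\|^2:\ w\in\R^{N-1},\ \Gamma^\top(u-w)=0\big\}.
\]
This is the variance of the contrast $u$ after a dense correction that balances the loadings, plus a charge for the correction. By \eqref{eq:pyth}, $V(e_N-a)\ge1$ for $a\in\R^{N-1}$. Put
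\begin{equation}\label{eq:rho}
\rho=\frac dn+\frac{p+r+\log N}d+\min_{a\in\R^{N-1}}\Big\{V(e_N-a)-1+\nu\sum_{i<N}|a_i|V(e_i)^{1/2}\Big\}.
\end{equation}

\subsection{Oracle efficiency}

Let $\cF$ denote the outcomes of all units before period $T$.

\begin{thm}[Oracle efficiency]\label{thm:upper}
Let Assumptions \ref{ass:model}--\ref{ass:time} hold and let $\rho\le c_0$. With probability at least $1-1/N$, the estimator of Algorithm \ref{alg} satisfies
\[
\E\big[(\hat\tau-\tau)^2\,\big|\,\cF\big]\le\sigma_T^2\,\big\{1+C(1+\varphi)\rho\big\}.
\]
\end{thm}

\begin{proof} See Section \ref{sec:pf-upper}. \end{proof}

The bound involves neither the dynamics $(\theta_t,\sigma_t)$, except through $\varphi$, nor the singular values of $\mathbf L$. The estimator does not use the number of factors. To turn the bound into a rate, say that the unit weights have \emph{size $\kappa$}, where $\kappa^2\ge\max(r,1)$, if some $a$ satisfies
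\begin{equation}\label{eq:kappa}
V(e_N-a)\le1+\kappa^2/d,\qquad \sum_{i<N}|a_i|V(e_i)^{1/2}\le\kappa .
\end{equation}

\begin{cor}[Rate]\label{cor:rate}
Let Assumptions \ref{ass:model}--\ref{ass:time} and \eqref{eq:kappa} hold with $d=\lceil\{n(p+\kappa^2+\log N)\}^{1/2}\rceil$. If
\[
\bar\rho:=\ell\,(\log N)^{3/2}\sqrt{\frac{p+\kappa^2}{\min(N,T)}}\le c,
\]
then $\E[\Delta^2\mid\cF]\lesssim(1+\varphi)\bar\rho$ with probability at least $1-1/N$.
\end{cor}

\begin{proof}
We have $\rho\lesssim\{(p+\kappa^2+\log N)/n\}^{1/2}+\nu\kappa$, and $n$ is of order $\min(N,T)/(\ell^2\log N)$.
\end{proof}

\begin{example}[Independent units]
Let $\Sigma=I$, as in the simulations of \citep{trop}. Then $1+\gamma=4(N-1)/d$. Condition \eqref{eq:kappa} holds with $a=0$ whenever some $w$ with $\|w\|^2\le\kappa^2/(4N)$ reproduces the treated unit's loadings.
\end{example}

\begin{example}[Strong dependence]
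Let $\Sigma$ be arbitrary. Let $\Gamma=GR$, where $G$ has $r$ independent $\cN(0,\Sigma)$ columns and $R$ is any $r\times r$ matrix. If $d\ge C(r+\log N)$, the proof of Lemma \ref{lem:balance}, applied to this $G$, gives \eqref{eq:kappa} with high probability for $a=\omega^*$ and
\[
\kappa^2\lesssim r+\log N+\Big(\sum_{i<N}|\omega_i^*|\,\Sigma_{ii}^{1/2}\Big)^2 .
\]
The last term is bounded if $\omega^*$ is a vector of convex weights and the variances $\Sigma_{ii}$ are bounded. This allows $\lambda_1$ to be of order $N$, with any number of other diverging eigenvalues.
\end{example}

\subsection{A matching lower bound}

\begin{thm}[Minimax lower bound]\label{thm:lower}
Let $C\le T\le N$, $\ell\ge5\log N$, $\kappa\ge1$ and $p+\kappa^2\le cT$. For every estimator there is a distribution with $\mathbf L=0$, satisfying Assumptions \ref{ass:model}--\ref{ass:time} and \eqref{eq:kappa}, under which
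\[
\PP\bigg(\Delta^2\ge c\sqrt{\frac{p+\kappa^2}T}\bigg)\ge\frac1{20}.
\]
With $c\sqrt{p/T}$ as the threshold, the distribution can be chosen to have $\omega^*=0$ as well.
\end{thm}

\begin{proof} See Section \ref{sec:pf-lower}. \end{proof}

For $T\le N$, bounded $\varphi$ and $\ell=\lceil5\log N\rceil$, the minimax regret is thus $\sqrt{(p+\kappa^2)/T}$ up to a power of $\log N$. Efficiency is attainable when $p+\kappa^2$ is below $T$ by such a power. It is unattainable when $p$ is proportional to $T$, so the restriction on serial dependence cannot be dropped.

The $\kappa$ term is the familiar price of regression over an $\ell_1$ ball \citep{rwy}. The $p$ term has a different source. Suppose that $\mathbf L=0$ and $\omega^*=0$. If $\Sigma$ were known, generalized least squares across the controls would estimate $\theta_T$ with regret of order $p/N$. When $\Sigma$ is unknown, the controls cannot fully separate a change in $\theta_t$ from a correlated shock that happens to resemble the lagged outcomes. What remains must be learned from the treated unit's own history, and more controls do not help.

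\subsection{Comparison with existing estimators}

Difference-in-differences, SC, SDID, MC and TROP are all functions of the untreated observations. By Proposition \ref{prop:bound}, each has mean squared error at least $\sigma_T^2$, whatever its tuning. When $(1+\varphi)\rho\to0$, none of them can improve on Algorithm \ref{alg} by more than a vanishing fraction.

Restricted time weights can stay far from the bound. Take the stationary AR(2) errors with coefficients $(1.228,-0.577)$ from the Basque design of \citep{trop}, and let $\mathbf L$ be known. Ignoring past errors gives mean squared error $3.8\,\sigma_T^2$. Differencing against the last period gives $1.7\,\sigma_T^2$. The efficient weights include a negative one, which a decaying kernel cannot supply.

\subsection{Inference}

Let $\Phi$ be the standard normal distribution function.

\begin{thm}[Inference with one treated cell]\label{thm:inference}
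Under the conditions of Theorem \ref{thm:upper}, put $\delta=(\log N)^{-1/2}+\{(1+\varphi)\rho\}^{1/2}$, and suppose $\delta\le c$. Then $|\hat\sigma/\sigma_T-1|\lesssim\delta$ with probability at least $1-1/N$, and
\[
\sup_z\Big|\PP\Big(\frac{\hat\tau-\tau}{\hat\sigma}\le z\Big)-\Phi(z)\Big|\lesssim\delta .
\]
\end{thm}

\begin{proof} See Section \ref{sec:pf-inference}. \end{proof}

When $\delta\to0$, the interval $\hat\tau\pm z_{1-\alpha/2}\hat\sigma$ has asymptotic coverage $1-\alpha$, and its length is asymptotically minimal. Indeed, by Proposition \ref{prop:bound} and Jensen's inequality, an interval for $Y_{NT}(0)$ with expected length $l$ has coverage at most $2\Phi(l/2\sigma_T)-1$. Note that $\sigma_T$ need not resemble any earlier $\sigma_t$.

\section{Extensions}\label{sec:ext}

\subsection{Several treated units and periods}

Suppose that a group of units is treated in all periods after $T_0$, and that the estimand is the average effect. Replace the treated units by their average. This changes only $\Gamma$ and $\Sigma$. Then replace the treated periods by their average $\bar Y$. Iterating \eqref{eq:rec} gives
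\[
\bar Y=\sum_{j=1}^p\bar\theta_jY_{T_0+1-j}+\bar\sigma(\Gamma\bar F+\bar\eta),
\]
where $\bar\eta\sim\cN(0,\Sigma)$ is independent of the pre-treatment outcomes. The collapsed panel satisfies Assumption \ref{ass:model}, and the theorems apply to it. The oracle loses nothing from collapsing, since its error is in either case $\bar\sigma(\bar\eta_N-\omega^{*\top}\bar\eta^c)$. Under staggered adoption one can apply this to each cohort, with the never-treated units as controls. The benchmark is then the oracle that uses the same data.

\subsection{General serial dependence}

Let the errors have covariance $\Psi\otimes\Sigma$ for an arbitrary positive definite $\Psi$. Let $\theta_t$ and $\sigma_t^2$ come from the regression of period $t$ on its last $p$ lags under $\Psi$, and let $\tilde\sigma_t^2$ be the residual variance given all lags. By the chain rule, the Kullback--Leibler divergence from the true law to this AR($p$) approximation is $(N/2)\sum_t\log(\sigma_t^2/\tilde\sigma_t^2)$, whatever $\Sigma$ is. Suppose the approximation satisfies our conditions. By Pinsker's inequality, the probabilities in Theorem \ref{thm:inference} change by at most
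\[
\Big\{\frac N4\sum_t\log(\sigma_t^2/\tilde\sigma_t^2)\Big\}^{1/2}.
\]
If the summands decay geometrically in $p$, as for a random walk plus noise, then $p$ of order $\log(NT)$ suffices.

\section{Conclusion}\label{sec:conc}

The combination of unit weights, time weights and a regression adjustment proposed in \citep{trop} is the form of the optimal predictor. We have shown that this predictor can be learned from a single panel, at the minimax rate up to logarithms, when both serial and cross-sectional dependence are strong and unknown.

The results have limits. They rely on Gaussian errors with separable covariance. The upper and lower bounds match only for $T\le N$ and bounded $\varphi$. The tuning rules \eqref{eq:tuning} are chosen for the proofs and require panels far larger than those in \citep{trop}, and we report no simulations. Practical tuning, unit-specific dynamics and the optimal rate in very long panels remain open.

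\section{Proofs}\label{sec:proofs}

\subsection{General notation}

Write $x=\log N$. The condition $\rho\le c_0$ and \eqref{eq:tuning} give
\[
p+r+x\le c_0d,\qquad d\le c_0n,\qquad n\le m\le K/16 .
\]
Taking $c_0$ small therefore also makes $N$, $x$ and $n$ as large as needed. ``With high probability'' (w.h.p.) means with failure probability $O(N^{-5})$. We use $O(N)$ such events for each of at most $N$ values of $k$, so they all hold with probability at least $1-1/N$.

We use two standard facts about a matrix $Z$ with $j$ columns and independent $\cN(0,1)$ entries.

\begin{itemize}
\item[(G1)] For fixed $H\succeq0$, w.h.p.
\[
\|Z^\top HZ-\tr(H)I\|\lesssim\{(j+x)\|H\|\tr H\}^{1/2}+(j+x)\|H\| .
\]
This is the Hanson--Wright inequality with a net \citep[Chapters 4 and 6]{vershynin}.
\item[(G2)] Let $\mathcal K$ have Gaussian width $\mathsf w=\E\sup_{z\in\mathcal K}g^\top z$, where $g\sim\cN(0,I)$. If $\mathcal K$ lies in the unit sphere, then $\inf_{\mathcal K}\|Z^\top z\|\ge\sqrt{j-1}-\mathsf w-t$. If it lies in the unit ball, then $\sup_{\mathcal K}\|Z^\top z\|\le\sqrt j+\mathsf w+t$. Each bound holds with probability at least $1-e^{-t^2/2}$. These are the inequalities of Gordon and Chevet, with Gaussian concentration \citep{gordon,vershynin}.
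\end{itemize}

Let $\Sigma_{(j)}$ be $\Sigma_c$ with its $j$ largest eigenvalues set to zero, and let $g_{\rm top}$ be the projection of $g$ on the corresponding eigenvectors. To bound widths we use
\begin{equation}\label{eq:split}
g^\top\Sigma_c^{1/2}v\le\|g_{\rm top}\|\,\|v\|_\Sigma+g^\top\Sigma_{(j)}^{1/2}v,\qquad
\E\|g_{\rm top}\|\le\sqrt j,\qquad \E\|\Sigma_{(j)}^{1/2}g\|\le\sqrt{h_j}.
\end{equation}

Call $k$ \emph{good} if $h_{k-3m}\le e\,h_{k+m}$. For the $4\ell$ values in Algorithm \ref{alg}, the intervals $[k-3m,k+m]$ are adjacent and lie in $[K,2K]$. By Assumption \ref{ass:spectrum}, at most $\ell$ of these values are not good. Fix a good $k$.

In \eqref{eq:rec}, for $t\in\mathcal B$, move the lags that lie in $\mathcal B$ to the left side and divide by $\sigma_t$. This multiplies $Y_{\mathcal B}$ on the right by an invertible triangular matrix and yields
\[
X=M+E,\qquad M=Y_\partial\Theta+\Gamma F_{\mathcal B},\qquad E=(\eta_t)_{t\in\mathcal B}.
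\]
Here $Y_\partial$ holds the $p$ periods before $\mathcal B$, the $p\times n$ matrix $\Theta$ is deterministic, and $F_{\mathcal B}=(F_t)_{t\in\mathcal B}$. The matrix $E$ is independent of $M$ and $\Pi$. Let $P$ be the deterministic projection in $\R^n$ onto the complement of the row spaces of $\Theta$ and $F_{\mathcal B}$. Then $MP=0$ and $\operatorname{rank}P\ge n-p-r$. Put
\[
\zeta=\tr(\Pi\Sigma_c),\qquad W=\zeta\,(X_c^\top\Pi X_c)^{-1}.
\]
Multiplying $Q$ by a positive number does not change the solution of \eqref{eq:program}. We therefore replace $Q$, $S$, $\mu$ and $\hat s_i^2$ by $\zeta$ times themselves. Then
\[
Q(u)=\|X^\top u\|_W^2/n,\qquad S=X_cWX_c^\top/n .
\]
Finally, put $s_i^2=(\Sigma_{(2d)})_{ii}$ and $\mathsf N(a,w)=\sqrt x\sum_is_i|a_i|+\sqrt{h_{2d}}\,\|w\|$. Lemmas \ref{lem:uniform}--\ref{lem:regression} are in Section \ref{sec:aux}.

\subsection{Main lemmas}

The first lemma says that the projected errors have large effective rank, and that the projection removes the factors.

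\begin{lemma}\label{lem:project}
W.h.p., $\|\Pi\Sigma_c\Pi\|\lesssim\zeta/(nx)$ and $\|\Pi\Gamma_cF_T\|^2\lesssim\zeta\varphi/n$.
\end{lemma}

\begin{proof}
Let $F_O$ and $E_O$ collect $F_t$ and $\eta^c_t$ for the $k$ periods before $\mathcal B$. By \eqref{eq:rec}, $\Pi(\Gamma_cF_O+E_O)=0$. Choose a $k\times(k-r)$ matrix $R$ with orthonormal columns and $F_OR=0$. Then $G=E_OR$ has $k-r$ independent $\cN(0,\Sigma_c)$ columns, and $\Pi G=0$. Let $\Pi_0$ project onto the complement of their span. Then $\Pi\preceq\Pi_0$ and $\operatorname{rank}(\Pi_0-\Pi)\le p+r$.

Put $j=k-3m$ and $t=(\sqrt{k-r-1}-\sqrt j)/3$. Then $t^2\ge m^2/(72K)\ge nx/72$. By \eqref{eq:split}, the set
\[
\mathcal K=\{\Sigma_c^{1/2}v:\ \|v\|_\Sigma=1,\ \sqrt{h_j}\,\|v\|\le t\}
\]
has width at most $\sqrt j+t$. By (G2), w.h.p. $\|G^\top v\|\ge t>0$ for all $v$ in its definition. So every $v$ with $G^\top v=0$ satisfies $\|v\|_\Sigma^2\le h_j\|v\|^2/t^2$. Since $\Pi$ has corank at most $k+p$ and $k$ is good, $\zeta\ge h_{k+m}\ge h_j/e$. Hence
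\[
\|\Pi\Sigma_c\Pi\|\le\|\Pi_0\Sigma_c\Pi_0\|\lesssim\zeta/(nx).
\]
It follows also that $\tr(\Pi_0\Sigma_c)\le\zeta+(p+r)\|\Pi_0\Sigma_c\Pi_0\|\le2\zeta$.

Let $b$ be the shortest solution of $F_Ob=F_T$. As $k\ge K$, we have $\|b\|\le\|b_1\|$. Also $R^\top b=0$, so $E_Ob$ is independent of $\Pi_0$. By (G1),
\[
\|\Pi\Gamma_cF_T\|^2=\|\Pi E_Ob\|^2\le\|\Pi_0E_Ob\|^2\lesssim\zeta\|b_1\|^2 . \qedhere
\]
\end{proof}

The second lemma says that $Q$ removes the serial dependence.

\begin{lemma}\label{lem:whiten}
W.h.p., $(1-C/\sqrt x)P\preceq W\preceq(1+C/\sqrt x)I$ and $\|b_2\|^2_{W^{-1}}\lesssim\varphi/n$.
\end{lemma}

\begin{proof}
Condition on the periods before $\mathcal B$. As $\Pi Y_\partial^c=0$, the matrix $\Pi M_c=\Pi\Gamma_cF_{\mathcal B}$ has rank at most $r$. Let $\Pi_1$ be $\Pi$ minus the projection onto its column space. Then $\Pi_1M_c=0$, and $\tr(\Pi_1\Sigma_c)\ge\zeta(1-C/x)$ by Lemma \ref{lem:project}. That lemma and (G1) give
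\[
X_c^\top\Pi X_c\succeq E_c^\top\Pi_1E_c\succeq(1-C/\sqrt x)\zeta I,\qquad
\|\Pi E_c\|^2\le(1+C/\sqrt x)\zeta .
\]
The first bound is the upper bound on $W$. For the lower bound, take $y\in\R^n$. Since $X_cP=E_cP$,
\[
\|Py\|^2\le\|y\|_W\|Py\|_{W^{-1}}=\|y\|_W\,\|\Pi E_cPy\|/\sqrt\zeta\le(1+C/\sqrt x)\,\|y\|_W\|Py\| .
\]
Finally, $\sqrt\zeta\,\|b_2\|_{W^{-1}}=\|\Pi X_cb_2\|\le\|\Pi\Gamma_cF_T\|+\|\Pi E_c\|\|b_2\|$. Apply Lemma \ref{lem:project}.
\end{proof}

The third lemma compares the data-driven penalties with population quantities.

\begin{lemma}\label{lem:scale}
W.h.p., $\lambda_{2d}+h_{2d}/d\lesssim\mu\lesssim\gamma$, and $s_i\lesssim\hat s_i\lesssim V(e_i)^{1/2}$ for all $i<N$.
\end{lemma}

\begin{proof}
\emph{Upper bound on $\mu$.} Let $j$ be the number of eigenvalues of $\Sigma_c$ that are at least $\gamma$. The definition of $\gamma$ gives $j\le d/2$ and $h_j\le\gamma d/2$. Let $\Pi_2$ project onto the complement of the first $j$ eigenvectors and the columns of $M_c$. Its corank is at most $d$. By Lemma \ref{lem:whiten} and (G1), applied to each eigendirection,
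\[
d\mu\le\tr(\Pi_2S)\le2\|\Pi_2E_c\|_F^2/n\lesssim h_j\lesssim\gamma d .
\]

\emph{Lower bound on $\mu$.} By Lemma \ref{lem:whiten}, $S\succeq S_0:=E_cPE_c^\top/(2n)$. By (G1), the compression of $S_0$ to the first $2d$ eigenvectors of $\Sigma_c$ has all eigenvalues at least $c\lambda_{2d}$. By interlacing, $\mu\ge c\lambda_{2d}$. The compression to the remaining eigenvectors has trace at least $ch_{2d}$ and norm at most $C(\lambda_{2d}+h_{2d}/n)$. By interlacing again,
\[
d\mu\ge ch_{2d}-Cd(\lambda_{2d}+h_{2d}/n).
\]
Since $d\le c_0n$ and $\lambda_{2d}\lesssim\mu$, this gives $h_{2d}\lesssim d\mu$.

\emph{Lower bound on $\hat s_i$.} Let $w$ attain the minimum defining $\hat s_i$, and put $v=e_i-w$. Then $\|PE^\top v\|=\|PX^\top v\|\lesssim\sqrt n\,\hat s_i$ and $\sqrt\mu\,\|w\|\le\hat s_i$. By \eqref{eq:lower}, $\|v\|_\Sigma\lesssim\hat s_i+\sqrt{x/n}\,s_i$. Therefore
\[
s_i\le\|v\|_\Sigma+\sqrt{\lambda_{2d}}\,\|w\|\lesssim\hat s_i+\sqrt{x/n}\,s_i ,
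\]
and the last term can be absorbed in the left side.

\emph{Upper bound on $\hat s_i$.} Let $w_0$ attain $V(e_i)$, and put $u=e_i-w_0$. Let $w'$ be the correction of $u$ from Lemma \ref{lem:balance}. Then $M^\top(u-w')=0$. Using (G1) for the fixed vector $u$ and \eqref{eq:ridge} for $w'$,
\[
\hat s_i^2\le Q(u-w')+\mu\|w_0+w'\|^2
\lesssim\|u\|_\Sigma^2+\gamma\|w_0\|^2+\|w'\|_\Sigma^2+\gamma\|w'\|^2\lesssim V(e_i). \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:pf-upper}

Write $\pen(a)=\nu\sum_i\hat s_i|a_i|$.

\paragraph{Step 1: a feasible point.} Let $a^\circ$ attain the minimum in \eqref{eq:rho}, and let $w_0$ attain $V(e_N-a^\circ)$. By \eqref{eq:pyth},
\[
\|a^\circ+w_0-\omega^*\|_\Sigma^2+\gamma\|w_0\|^2\le\rho .
\]
Let $w'$ be the correction of $e_N-a^\circ-w_0$ from Lemma \ref{lem:balance}. Put $w^\circ=w_0+w'$ and $\omega^\circ=a^\circ+w^\circ$. Then $(a^\circ,w^\circ)$ is feasible in \eqref{eq:program}, and $M^\top(e_N-\omega^\circ)=0$. Apply (G1) to the fixed vector $a^\circ+w_0-\omega^*$, apply \eqref{eq:ridge} to $w'$, and use Lemma \ref{lem:scale}. This gives
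\begin{equation}\label{eq:comp}
\|\omega^\circ-\omega^*\|_\Sigma^2+\|E^\top(\omega^\circ-\omega^*)\|^2/n+\mu\|w^\circ\|^2+\pen(a^\circ)\lesssim\rho .
\end{equation}

\paragraph{Step 2: the fit in sample.} In $\R^n\times\R^{N-1}$ define
\[
A(a,w)=\big(W^{1/2}X^\top(a+w)/\sqrt n,\ \sqrt\mu\,w\big),\qquad
y=\big(W^{1/2}X^\top e_N/\sqrt n,\ 0\big).
\]
The objective in \eqref{eq:program} is $\|y-A(a,w)\|+\pen(a)$. Let $\xi=(\xi_t)_{t\in\mathcal B}$. Since $X^\top(e_N-\omega^\circ)=\xi+E^\top(\omega^*-\omega^\circ)$, we have
\[
y-A(a^\circ,w^\circ)=z+q,\qquad z=(W^{1/2}\xi/\sqrt n,\ 0),\qquad\|q\|^2\lesssim\rho ,
\]
where the bound follows from \eqref{eq:comp} and Lemma \ref{lem:whiten}.

The map $A$ depends only on control outcomes, and $\xi$ is independent of them. Condition on the control outcomes. By Lemma \ref{lem:whiten} and (G1),
\begin{equation}\label{eq:z}
\|z\|^2=1+O(x^{-1/2}+\sqrt\rho).
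\end{equation}
Let $D$ be the projection onto $\{A(0,w):w\in\R^{N-1}\}$. Its upper left $n\times n$ block has norm at most one and trace
\[
\tr S(S+\mu I)^{-1}\le d+\mu^{-1}\sum_{j>d}\lambda_j(S)=2d .
\]
So $\|Dz\|^2\lesssim d/n\le\rho$ w.h.p. The vector $f_i=(I-D)A(e_i,0)$ has norm $\hat s_i$. So $|\langle z,f_i\rangle|\lesssim\sqrt{x/n}\,\hat s_i=x^{-1/2}\nu\hat s_i$ w.h.p. Put $f=A(\hat a-a^\circ,\hat w-w^\circ)$. As $(I-D)f=\sum_i(\hat a_i-a_i^\circ)f_i$,
\begin{equation}\label{eq:noise}
|\langle z+q,f\rangle|\lesssim\sqrt\rho\,\|f\|+x^{-1/2}\{\pen(\hat a)+\pen(a^\circ)\}.
\end{equation}

Let $R^\circ=\|z+q\|$ and $\hat R=\|z+q-f\|$. By \eqref{eq:z}, $R^\circ\in[1/2,2]$. Optimality gives $\hat R-R^\circ\le\pen(a^\circ)-\pen(\hat a)$, and so $\hat R\le3$. Multiplying by $\hat R+R^\circ\in[1/2,5]$,
\[
\|f\|^2-2\langle z+q,f\rangle=\hat R^2-R^{\circ2}\le5\pen(a^\circ)-\tfrac12\pen(\hat a).
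\]
With \eqref{eq:comp} and \eqref{eq:noise}, and since $x$ is large, we obtain
\begin{equation}\label{eq:insample}
\|f\|^2+\pen(\hat a)\lesssim\rho .
\end{equation}

\paragraph{Step 3: the unit weights.} Put $v=\hat\omega-\omega^\circ$. By \eqref{eq:insample} and Lemma \ref{lem:whiten},
\[
\|PE^\top v\|\lesssim\|X^\top v\|_W\le\sqrt n\,\|f\|\lesssim\sqrt{n\rho}.
\]
By Lemma \ref{lem:scale}, \eqref{eq:comp} and \eqref{eq:insample},
\[
\mathsf N(\hat a-a^\circ,\hat w-w^\circ)\lesssim\sqrt x\,\rho/\nu+\sqrt d\,\|f\|\lesssim\sqrt{n\rho}.
\]
Now \eqref{eq:lower} gives $\|v\|_\Sigma^2\lesssim\rho$, and then \eqref{eq:upper} gives $\|E^\top v\|^2\lesssim n\rho$. By \eqref{eq:comp}, $\|\hat\omega-\omega^*\|_\Sigma^2\lesssim\rho$.

\paragraph{Step 4: the factors.} Put $\hat u=e_N-\hat\omega$. The constraints give $\hat u^\top Y_\partial=0$. Since $F_T=F_{\mathcal B}b_2$ and $M^\top(e_N-\omega^\circ)=0$,
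\[
\hat u^\top\Gamma F_T=\hat u^\top Mb_2=-v^\top Mb_2=v^\top Eb_2-v^\top Xb_2 .
\]
By Step 3 and Lemma \ref{lem:whiten},
\[
|\hat u^\top\Gamma F_T|\le\|E^\top v\|\|b_2\|+\|X^\top v\|_W\|b_2\|_{W^{-1}}\lesssim\sqrt{\varphi\rho}.
\]

\paragraph{Step 5: the prediction.} The contrast $\hat u$ is orthogonal to the last $p$ pre-treatment cross-sections. By \eqref{eq:rec}, $Y_{NT}(0)-\hat Y_k=\sigma_T\hat u^\top(\Gamma F_T+\eta_T)$. Hence
\[
\Delta_k:=(\hat Y_k-Y^*)/\sigma_T=(\hat\omega-\omega^*)^\top\eta_T^c-\hat u^\top\Gamma F_T .
\]
All the events used so far are determined by $\cF$, and $\eta_T$ is independent of $\cF$. On those events, Steps 3 and 4 give $\E[\Delta_k^2\mid\cF]\lesssim(1+\varphi)\rho$ for every good $k$.

At least $2\ell$ of the $4\ell$ numbers $\Delta_k$ are as large in absolute value as their median $\Delta$. At least $\ell$ of these have good $k$. So $\Delta^2\le\ell^{-1}\sum_{k\text{ good}}\Delta_k^2$, and $\E[\Delta^2\mid\cF]\lesssim(1+\varphi)\rho$. Proposition \ref{prop:bound} completes the proof. \qed

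\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:pf-lower}

We give two priors, one for each term. Both have $r=0$, so Assumption \ref{ass:time} is trivial. Each puts almost all its mass on admissible distributions, so a bound under the prior gives a bound under one such distribution. Condition \eqref{eq:kappa} will hold for every $d$.

\paragraph{The $\kappa$ term.} Take $\theta_t=0$, $\sigma_t=1$ and $\Sigma_c=I$. Let the first $j=\lfloor\kappa\sqrt T/100\rfloor$ entries of $\omega^*$ be independent $\cN(0,1/T)$, and let the rest be zero. By Markov's inequality, $\|\omega^*\|_1\le\kappa$ with probability at least $0.99$. In that case \eqref{eq:kappa} holds with $a=\omega^*$. Lemma \ref{lem:regression}, with $\Omega=I_j$ and $v=1/T$, gives $\Delta^2\ge j/(64T)\ge c\kappa/\sqrt T$ with probability at least $1/8$.

\paragraph{The $p$ term: the prior.} Put $N_0=N-1$. Let $\Sigma=\operatorname{diag}(A^{-1},1)$, where $A$ is $N_0\times N_0$ Wishart with $N_0$ degrees of freedom and scale $I$. Then $\omega^*=0$, and \eqref{eq:kappa} holds with $a=0$. The smallest singular value of an $N_0\times N_0$ standard Gaussian matrix is below $t/\sqrt{N_0}$ with probability $O(t)$ \citep{edelman}. So $A$ has condition number at most $9N^4$ with probability $1-O(1/N)$, and then Assumption \ref{ass:spectrum} holds.

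Let $R,R_1>0$, and let $\beta_t\sim\cN(0,R_1^2I_p)$ be independent. Write $[s]\in\{1,\dots,p\}$ for the residue of $s$ modulo $p$. Put $Y_t=R\eta_t$ for $t\le p$, and
\[
Y_t=Y_{t-p}+R^{-1}\sum_{j=1}^p\beta_{t,[t-j]}Y_{t-j}+\eta_t\quad\text{for }t>p .
\]
This is an instance of Assumption \ref{ass:model}. Let $G=(\eta_1,\dots,\eta_p)$, with last row $g^\top$. The data are equivalent to $G$ and the differences $D_t=Y_t-Y_{t-p}$, with $D_{NT}$ hidden.

As $R\to\infty$, $Y_s/R$ tends to column $[s]$ of $G$. The joint density of $(A,\beta,G,D)$ therefore converges pointwise, hence in total variation, to that of the model
\[
D_t=G\beta_t+\eta_t,\qquad p<t\le T .
\]
Moreover $Y^*-Y_{N,T-p}-g^\top\beta_T\to0$ in probability. So it suffices to bound the error of every predictor of $g^\top\beta_T$ in this limit model.

\paragraph{Reduction to a regression.} Let the columns of $U$ be an orthonormal basis for the complement of the column space of $G_c$. Write $\eta_t^c=G_c\alpha_t+Uz_t$. Given $G$, the data are equivalent to
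\[
o_t=\beta_t+\alpha_t,\quad z_t\quad(p<t\le T),\qquad
y_t=\eta_{Nt}-g^\top\alpha_t\quad(p<t<T).
\]
The target is $g^\top o_T-g^\top\alpha_T$. As $R_1\to\infty$, the $o_t$ become independent of $A$ and all the $\eta_t$, in total variation. It remains to predict $-g^\top\alpha_T$ from $G$, the $z_t$ and the $y_t$.

Put $A_{11}=G_c^\top AG_c$ and $A_{12}=G_c^\top AU$. Given $(A,G)$,
\[
z_t\sim\cN(0,\Omega),\quad \Omega^{-1}=U^\top AU-A_{12}^\top A_{11}^{-1}A_{12},\qquad
\alpha_t\mid z_t\sim\cN(-A_{11}^{-1}A_{12}z_t,\ A_{11}^{-1}).
\]
Put $b=A_{12}^\top A_{11}^{-1}g$ and $v=g^\top A_{11}^{-1}g$. Then $y_t$ is $b^\top z_t$ plus independent $\cN(0,1+v)$ noise. The target is $b^\top z_T$ plus independent noise, which we reveal to the predictor.

Given $G$, the matrix $A$ is Wishart with $N_0+p$ degrees of freedom and scale $(I+G_cG_c^\top)^{-1}$. In the basis $(G_c,U)$ this scale is block diagonal, with second block $I$. The Wishart partition theorem \citep[Theorem 3.2.10]{muirhead} then gives two facts. First, $\Omega^{-1}$ is Wishart of dimension $N_0-p$, with $N_0$ degrees of freedom and scale $I$, and is independent of $(A_{11},A_{12})$. Second, given $A_{11}$, the columns of $A_{12}$ are independent $\cN(0,A_{11})$. Hence $b\sim\cN(0,vI)$ given $(G,A_{11},\Omega)$. Reveal these three matrices as well. We are now in the setting of Lemma \ref{lem:regression}.

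\paragraph{Counting eigenvalues.} Unconditionally, $A_{11}=Z^\top Z$ for an $N_0\times p$ standard Gaussian $Z$, and $g\sim\cN(0,I_p)$. Thus $v\ge\|g\|^2/\|Z\|^2\ge p/(36N)$ with probability at least $1/2-e^{-N/2}$.

By \citep[Theorem 1.2]{szarek}, for $i\le N_0/2$, an $N_0\times N_0$ standard Gaussian matrix has at least $i$ singular values below $Ci/\sqrt{N_0}$, with probability at least $1-Ce^{-ci^2}$. At least $i-p$ such singular values remain after deleting $p$ columns. The Gram matrix of the remaining columns has the law of $\Omega^{-1}$.

Take $i=\lfloor c_1\sqrt{pT}\rfloor$, with $c_1$ so small that $C^2i^2/N_0\le pT/(36N)$ and $i\le N_0/2$. The conditions of the theorem make $i$ large and at least $2p$. So, with probability at least $0.49$, $\Omega$ has at least $i/2$ eigenvalues above $1/(vT)$. By Lemma \ref{lem:regression}, the squared error is at least $c\sqrt{p/T}$ with probability at least $0.06$. Take $R_1$ and then $R$ large, and discard the inadmissible values of $A$. After reducing $c$, the probability is still at least $1/20$. The larger of the two terms gives the theorem. \qed

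\subsection{Proof of Theorem \ref{thm:inference}}\label{sec:pf-inference}

Fix a good $k$. The rescaled $Q(\hat u)$ is the squared norm of the first block of $z+q-f$. By \eqref{eq:z} and \eqref{eq:insample}, it equals $1+O(\delta)$.

By \eqref{eq:rec}, $\Pi'Y_T^c=\sigma_T\Pi'(\Gamma_cF_T+\eta_T^c)$. We have $\Pi'\preceq\Pi$, and their difference has rank at most $p$. By Lemma \ref{lem:project} and (G1), w.h.p.
\[
\|\Pi'\eta_T^c\|^2=\zeta\{1+O(x^{-1/2})\},\qquad
\|\Pi'\Gamma_cF_T\|^2\lesssim\zeta\varphi/n\le\zeta\delta^2 .
\]
Undoing the rescaling of $Q$ gives $\hat\sigma_k/\sigma_T=1+O(\delta)$. More than half the values of $k$ are good, so the same holds for $\hat\sigma$.

By Proposition \ref{prop:bound}, given the untreated observations, $(\hat\tau-\tau)/\hat\sigma\le z$ has probability $\Phi(\Delta+z\hat\sigma/\sigma_T)$. When $\hat\sigma/\sigma_T\in[1/2,2]$, this is within $|\Delta|+C|\hat\sigma/\sigma_T-1|$ of $\Phi(z)$. Take expectations and use Theorem \ref{thm:upper}. \qed

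\subsection{Auxiliary lemmas}\label{sec:aux}

\begin{lemma}\label{lem:uniform}
W.h.p., for all $a,w\in\R^{N-1}$ and $v=a+w$,
\begin{align}
\sqrt n\,\|v\|_\Sigma&\lesssim\|PE^\top v\|+\mathsf N(a,w),\label{eq:lower}\\
\|E^\top v\|&\lesssim\sqrt n\,\|v\|_\Sigma+\mathsf N(a,w),\label{eq:upper}\\
\|E^\top w\|^2&\lesssim n\big(\|w\|_\Sigma^2+\gamma\|w\|^2\big).\label{eq:ridge}
\end{align}
\end{lemma}

\begin{proof}
Coordinate $i$ of $\Sigma_{(2d)}^{1/2}g$ is $\cN(0,s_i^2)$, and the maximum of $N$ absolute standard normals has mean $O(\sqrt x)$. By \eqref{eq:split}, the set
\[
\{\Sigma_c^{1/2}(a+w):\ \|a+w\|_\Sigma\le1,\ \mathsf N(a,w)\le R\}
\]
therefore has width at most $\sqrt{2d}+CR$.

In an orthonormal basis for the range of $P$, the matrix $E_cP$ has at least $n/2$ independent $\cN(0,\Sigma_c)$ columns. Take $R=c\sqrt n$ with $c$ small, and apply (G2) with $t=C\sqrt x$. Then every $(a,w)$ with $\|v\|_\Sigma=1$ has either $\mathsf N(a,w)>c\sqrt n$ or $\|PE^\top v\|\ge\sqrt n/4$. By homogeneity this is \eqref{eq:lower}. The second part of (G2) with $R=\sqrt n$ gives \eqref{eq:upper}. Finally, (G1) gives $\|(\Sigma_c+\gamma I)^{-1/2}E_c\|^2\lesssim d+n+x\lesssim n$, which is \eqref{eq:ridge}.
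\end{proof}

\begin{lemma}\label{lem:balance}
Let $u\in\R^N$ be fixed, with $\Gamma^\top u=0$. W.h.p. there is $w\in\R^{N-1}$ with $\Gamma^\top w=0$, $(u-w)^\top Y_t=0$ for all $t\in\mathcal R$, and
\[
\|w\|_\Sigma^2+\gamma\|w\|^2\lesssim\frac{p+x}d\,\|u\|_\Sigma^2 .
\]
\end{lemma}

\begin{proof}
Whitening $(\varepsilon_t)_{t\in\mathcal R}$ in time gives a matrix $G$ with the same column space and $2p$ independent $\cN(0,\Sigma)$ columns. By (G1), $\|G^\top u\|^2\lesssim(p+x)\|u\|_\Sigma^2$.

Put $J=(\Sigma_c+\gamma I)^{-1/2}$, and let $\Pi_3$ project onto the complement of the columns of $J\Gamma_c$. The columns of $\Pi_3JG_c$ have a covariance with norm at most one and trace at least $d/4-r\ge d/8$. By (G1), the smallest singular value of $\Pi_3JG_c$ is at least $c\sqrt d$. So there is $z$ in the range of $\Pi_3$ with $(\Pi_3JG_c)^\top z=G^\top u$ and $\|z\|^2\lesssim\|G^\top u\|^2/d$. Take $w=Jz$.
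\end{proof}

\begin{lemma}\label{lem:regression}
Let $b\sim\cN(0,vI)$, and let $z_t\sim\cN(0,\Omega)$ be independent of each other and of $b$. For fewer than $T$ indices $t<T$ we observe $z_t$ and $y_t=b^\top z_t+s\,\xi_t$, where $s\ge1$ and the $\xi_t$ are independent standard normal. We also observe $z_T$. Suppose $\Omega$ has $j\ge1$ eigenvalues of size at least $1/(vT)$. Then any predictor of $b^\top z_T$ has squared error at least $j/(64T)$ with probability at least $1/8$.
\end{lemma}

\begin{proof}
The posterior of $b$ is Gaussian with precision $H=I/v+\sum_{t<T}z_tz_t^\top/s^2$. Let $P_j$ project onto the first $j$ eigenvectors of $\Omega$. Put $u=\Omega^{-1}P_jz_T$ and $q=u^\top z_T=u^\top\Omega u$. Then $q\sim\chi^2_j$, so $q\ge j/4$ with probability at least $1/2$. Also
\[
\E[u^\top Hu\mid z_T]\le\|u\|^2/v+Tq\le2Tq .
\]
By Markov's inequality, $u^\top Hu\le4Tq$ with conditional probability at least $1/2$. On both events, the posterior variance of $b^\top z_T$ is
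\[
z_T^\top H^{-1}z_T\ge\frac{q^2}{u^\top Hu}\ge\frac j{16T}.
\]
A Gaussian variable lies at least half a standard deviation from any given point with probability above $1/2$.
\end{proof}

\end{document}
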